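\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{recipe}[equation]{Recipe}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bin}{\operatorname{bin}}

\begin{document}

\title[Negative association and the zero-one law]{A norm-entropy inequality and the failure of the zero-one law under negative association}
\author{Claude}
\date{Autonomous unpublished manuscript}

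\begin{abstract}
A norm-entropy inequality for negatively associated Bernoulli sequences is obtained from the large deviation approach of N.~Gozlan and C.~L\'eonard. It restricts the sizes $M_j$ of disjoint blocks of coordinates from each of which a nontrivial event can be read: one must have $\sum_j1/M_j<\infty$. This condition is shown to be sufficient too. In particular, a negatively associated Bernoulli sequence may have a nontrivial tail $\sigma$-field, which answers a question of K.~Alishahi, M.~Barzegar and M.~Zamani. Their assumption of summable covariances cannot be weakened to any rate of divergence. Finally, a generic negatively associated sequence is entirely determined by its tail.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\X=\{0,1\}^{\N}$ carries its product topology and its coordinatewise order, and $X=(X_i)_{i\ge1}$ is a random element of $\X$ with law $\mu$. For $A\subset\N$ we write $X_A=(X_i)_{i\in A}$. A \emph{block} is a nonempty finite subset of $\N$. Increasing means nondecreasing.

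\subsection{Negative association and zero-one laws}
We begin with the problem and with the tool which will be applied to it.

\par\medskip\noindent
\textbf{Negative association.}\ A family $(X_i)$ of real random variables, or its law, is \emph{negatively associated} (NA) if
\begin{equation}\label{eq-NA}
\Cov\big(f(X_A),g(X_{A'})\big)\le0
\end{equation}
for all disjoint finite sets $A,A'$ and all bounded increasing measurable functions $f,g$. Allowing infinite sets gives the same notion, see \cite{LSY}. This definition is due to K.~Joag-Dev and F.~Proschan \cite{JP}. Two of their elementary properties will be used freely. A union of independent NA families is NA. If $f_1,\dots,f_n$ are nonnegative, depend on disjoint sets of coordinates, and are all increasing or all decreasing, then
\begin{equation}\label{eq-prod}
\E\prod_jf_j(X)\le\prod_j\E f_j(X).
\end{equation}

\par\medskip\noindent
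\textbf{Zero-one laws.}\ The tail $\sigma$-field is $\bigcap_n\sigma(X_i;i\ge n)$. It is \emph{trivial} if all its events have probability 0 or 1. Kolmogorov's theorem has been extended to the main examples of negative dependence. Uniform spanning forests are tail trivial by the works of R.~Pemantle \cite{Pem91} and of I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm \cite{BLPS}. R.~Lyons \cite{Ly03} proved the same for all discrete determinantal measures; see \cite{Ly18} for the continuous case.

The most general result known to us is due to K.~Alishahi, M.~Barzegar and M.~Zamani \cite[Theorem 1.1]{ABZ}: an NA Bernoulli sequence is tail trivial as soon as
\begin{equation}\label{eq-summable}
\sum_{i'\ge1}|\Cov(X_i,X_{i'})|<\infty,\quad\forall i\ge1.
\end{equation}
This covers the stationary NA sequences and the strongly Rayleigh measures of J.~Borcea, P.~Br\"and\'en and T.~Liggett \cite{BBL}. They also prove that NA Gaussian threshold processes are tail trivial, although these may violate (\ref{eq-summable}).

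\par\medskip\noindent
\textbf{The question.}\ It is asked in the introduction of \cite{ABZ} whether \emph{every} NA Bernoulli sequence is tail trivial. There is a natural reason to expect so. A nontrivial tail event can be approximately read from each of infinitely many disjoint blocks, and these readings are then strongly and positively correlated.

\par\medskip\noindent
\textbf{Norm-entropy inequalities.}\ Let $H(\nu\mid\mu)$ be the relative entropy. For a class $U=-U$ of bounded measurable functions, put $\|\nu-\mu\|_U^*=\sup_{\varphi\in U}\int\varphi\,d(\nu-\mu)$. N.~Gozlan and C.~L\'eonard \cite{GL} call
$$
\alpha(\|\nu-\mu\|^*_U)\le H(\nu\mid\mu),\quad\forall\nu
$$
a norm-entropy inequality. Their idea is to compare the theorems of Sanov and Cram\'er. This reduces such an inequality to a deviation bound for each test function $\varphi\in U$ separately, and extends the dual criterion of S.~Bobkov and F.~G\"otze \cite{BG}. It suits negative association well, because Laplace transforms are controlled by (\ref{eq-prod}).

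\subsection{Presentation of the results}
The answer to the above question is negative. Three things are done in this article.
\begin{itemize}
\item[(i)] A norm-entropy inequality tells where a tail event could be hidden.
\item[(ii)] A tail event is constructed in every situation which this inequality leaves open.
\item[(iii)] The failure of the zero-one law is shown to be typical.
\end{itemize}

\par\medskip\noindent
For item (i), let $(B_j)$ be disjoint blocks with sizes $M_j$, and set
$$
\Delta_j(\nu,\mu)=\max\{|\nu(E)-\mu(E)|;\ E\in\sigma(X_{B_j})\}.
$$
Theorem \ref{res-NEI} is the following \textbf{block version of Pinsker's inequality}. If $\mu$ is NA, then
\begin{equation}\label{eq-NEI}
\sum_j\frac{\Delta_j(\nu,\mu)^2}{M_j}\le5H(\nu\mid\mu),\quad\forall\nu.
\end{equation}

\par\medskip\noindent
For item (ii), the main result is the \textbf{series criterion} of Theorem \ref{res-main}:
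\\
\textit{Let $(B_j)_{j\ge1}$ be disjoint blocks. There exist an NA measure $\mu$, a tail event $E$ with $\mu(E)=1/2$, and events $E_j\in\sigma(X_{B_j})$ such that $\mu(E\triangle E_j)\to0$, if and only if}
$$
\sum_j\frac1{M_j}<\infty.
$$
The same construction shows that (\ref{eq-NEI}) is optimal up to a universal factor at every entropy level $h\ge1$ (Corollary \ref{res-optimal}). It also shows that the \textbf{covariance condition} (\ref{eq-summable}) is sharp: the zero-one law can fail while the sums in (\ref{eq-summable}) diverge as slowly as one wishes (Corollary \ref{res-cov}).

\par\medskip\noindent
The main technical step is a \textbf{decoupling inequality} for mixtures of uniform measures on slices of the cube, stated at Theorem \ref{res-decoupling}. It is tensorized by treating one factor at a time with the other ones frozen, as in the dual proof of tensorization in \cite[Section 4]{GL}.

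\par\medskip\noindent
Item (iii) is treated in Section \ref{sec-generic}. For a \textbf{generic NA measure}, in the sense of Baire, every event is almost surely equal to a tail event (Theorem \ref{res-generic}).

\tableofcontents

\section{Locating a tail event by means of large deviations. Heuristics}

This section only explains the construction. No proof depends on it.

\subsection{The price of a reading}
Suppose that an event $E$ of probability $1/2$ is close to $E_j\in\sigma(X_{B_j})$ for all $j$. Let $S_j=\sum_{i\in B_j}X_i$. Then $\1_{E_j}$ is the difference of the increasing functions $S_j+\1_{E_j}$ and $S_j$. Conditioning on $E$ must therefore move the mean of one of them by an amount of order one.

Both functions fluctuate at most at the scale $\sqrt{M_j}$, so that the Cram\'er cost of this move is at least of order $1/M_j$. By (\ref{eq-prod}), the costs of the different blocks add up. But conditioning on $E$ only costs $\log2$. Hence $\sum_j1/M_j$ must be finite.

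When the series converges, this computation suggests what to do. Each $S_j$ should be moved by a single unit, in a way which can be detected inside the block. One should thus write a random bit $\sigma$ in the \emph{parity} of every $S_j$.

\subsection{Two obstacles}
First, the common bit creates a positive dependence between blocks. For increasing functions it is no stronger than a common shift of one unit. One may hope to beat it by giving every pair $S_j,S_k$ the same large negative covariance $-\tau$. A matrix $(D_j\1_{j=k}-\tau)_{j,k}$ is positive semidefinite precisely when $\tau\sum_j1/D_j\le1$. With $D_j$ a little smaller than $M_j$, this is the same series again.

Second, the sets $A$ and $A'$ in (\ref{eq-NA}) may cut a block in two. Take an exchangeable block whose sum $S$ never equals $k$, and let $X_1$ be one of its coordinates. Then $\1_{\{S-X_1\ge k\}}=\1_{\{S>k\}}$, which is positively correlated with $X_1$. So the wrong parity must keep some probability.

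\begin{recipe}\label{recipe}
Let the block sums fluctuate at a scale between $1$ and $\sqrt{M_j}$, with a fixed negative covariance. Write the same bit in all their last digits, allow rare errors, and place the ones uniformly inside each block.
\end{recipe}

This recipe is made rigorous at Proposition \ref{res-construction}.

\section{A norm-entropy inequality under negative association}

\subsection{The dual criterion}
We use the following special case of \cite[Theorem 3.15 of the arXiv version]{GL}.

\begin{thm}[Gozlan and L\'eonard]\label{res-GL}
Let $\mu$ be a probability measure on a Polish space, let $U=-U$ be a class of bounded measurable functions and let $c>0$. Then $(\|\nu-\mu\|_U^*)^2\le cH(\nu\mid\mu)$ for all probability measures $\nu$ if and only if
$$
\log\int e^{s(\varphi-\int\varphi\,d\mu)}\,d\mu\le cs^2/4,\quad\forall s\ge0,\ \forall\varphi\in U.
$$
\end{thm}

\subsection{A block version of Pinsker's inequality}

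\begin{thm}\label{res-NEI}
Let $\mu$ be NA and let $(B_j)$ be disjoint blocks. Then (\ref{eq-NEI}) holds for all probability measures $\nu$ on $\X$.
\end{thm}

\proof
Let $U$ consist of the finite sums $\varphi=\sum_ja_j\1_{E_j}$ with $E_j\in\sigma(X_{B_j})$, $a_j\in\R$ and $\sum_ja_j^2M_j\le1$. Optimizing in $E_j$ and then in $a_j$ gives
$$
(\|\nu-\mu\|_U^*)^2=\sum_j\Delta_j(\nu,\mu)^2/M_j.
$$
By Theorem \ref{res-GL}, it remains to bound the log-Laplace transform of $\varphi$ by $5s^2/4$. Passing to complements changes $\varphi$ by a constant, so we may assume that $a_j\ge0$.

Write $\Lambda_Y(s)=\log\E e^{s(Y-\E Y)}$ and $S_j=\sum_{i\in B_j}X_i$. Hoeffding's lemma and (\ref{eq-prod}) give $\Lambda_{S_j}(s)\le M_js^2/8$ and $\Lambda_{\1_{E_j}}(s)\le s^2/8$ for all real $s$. The function $R_j=S_j+\1_{E_j}$ is increasing. By H\"older's inequality with exponents $1+M_j^{-1/2}$ and $1+M_j^{1/2}$,
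$$
\Lambda_{R_j}(s)\le(\sqrt{M_j}+1)^2s^2/8\le M_js^2/2.
$$
Therefore, for all $s\ge0$,
\begin{align*}
\Lambda_\varphi(s)
&\stackrel{(a)}\le\tfrac12\Lambda_{\sum a_jR_j}(2s)+\tfrac12\Lambda_{\sum a_jS_j}(-2s)\\
&\stackrel{(b)}\le\tfrac12\sum_j\big[\Lambda_{R_j}(2sa_j)+\Lambda_{S_j}(-2sa_j)\big]
\le\tfrac54s^2\sum_ja_j^2M_j.
\end{align*}
Here (a) is the Cauchy-Schwarz inequality and (b) follows from (\ref{eq-prod}).
\endproof

\begin{cor}\label{res-necessary}
Under the same assumptions, for any event $E$ and any $E_j\in\sigma(X_{B_j})$,
$$
\sum_j\Cov(\1_E,\1_{E_j})^2/M_j\le1.
$$
\end{cor}

\proof
We may assume that $x=\mu(E)>0$. With $\nu=\mu(\cdot\mid E)$, one has $H(\nu\mid\mu)=\log(1/x)$ and $|\Cov(\1_E,\1_{E_j})|\le x\Delta_j(\nu,\mu)$. The sum is thus at most $5x^2\log(1/x)\le5/(2e)$.
\endproof

\begin{remark}
Adding the sum of the coordinates to make a function increasing is a classical device, see C.~Newman \cite{New} and \cite[Section 2]{ABZ}. Together with a second moment computation, it would also give Corollary \ref{res-necessary} up to a constant. The entropic form (\ref{eq-NEI}) applies to all $\nu$, and Corollary \ref{res-optimal} shows that it has the right order.
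\end{remark}

\section{Decoupling of mixtures of slices}

\subsection{Statement of the main result}
For $0\le s\le M$, let $P_s$ be the uniform measure on the slice $\{y\in\{0,1\}^M;\sum_iy_i=s\}$. For a function $f$ on $\{0,1\}^M$ and a probability measure $p$ on $\{0,\dots,M\}$, put
$$
\bar f(s)=\int f\,dP_s,\qquad P_p=\sum_sp(s)P_s.
$$
One passes from $P_s$ to $P_{s+1}$ by adding a one at a uniformly chosen empty place. Hence $\bar f$ is increasing if $f$ is. For $M$ even and an integer $1\le m\le M/2$, we consider the window
$$
\W=\{s_-,\dots,s_+\},\qquad s_\pm=M/2\pm m.
$$

\begin{thm}[Decoupling]\label{res-decoupling}
There is a universal constant $C_0$ with the following property. Let $p$ be a probability measure on $\W$ such that
\begin{equation}\label{eq-floor}
p(s)\ge C_0\,m/M,\quad\forall s\in\W.
\end{equation}
Let $f,g$ be increasing functions on $\{0,1\}^M$ which depend on disjoint sets of coordinates. Then, for \emph{every} pair $(S,S')$ whose two marginal laws are $p$,
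\begin{equation}\label{eq-decoupling}
\int fg\,dP_p\le\E[\bar f(S)\bar g(S')].
\end{equation}
\end{thm}

Taking $S$ and $S'$ independent shows that $P_p$ is NA. This conclusion is known when $p(s)/\binom Ms$ is log-concave, see R.~Pemantle \cite{Pem00}. Here $p$ may oscillate, and it will be essential that $S$ and $S'$ may be negatively correlated.

\subsection{Reduction to thresholds}\label{sec-thresholds}

\proof[Proof of Theorem \ref{res-decoupling}]
We take $C_0\ge5000$. Summing (\ref{eq-floor}) over $\W$ gives
\begin{equation}\label{eq-large}
M\ge10^4m^2.
\end{equation}
Let $f$ and $g$ depend on $A$ and $A'$. We may assume that these sets are nonempty and form a partition of $\{1,\dots,M\}$. Let $a,b$ be their sizes, and let $K,L$ be the numbers of ones in $A,A'$.

Under $P_s$ and given $(K,L)$, the two parts are independent and uniform on their slices. We may therefore replace $f$ and $g$ by increasing functions of $K$ and of $L$. Both sides of (\ref{eq-decoupling}) are bilinear, and they agree when $f$ or $g$ is constant. So it is enough to consider
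$$
f=\1_{\{K\ge k\}},\quad g=\1_{\{L\ge l\}},\qquad1\le k\le a,\ 1\le l\le b.
$$
Put $F=\bar f$, $G=\bar g$, $s_*=k+l-1$ and $\Gamma(s)=-\Cov_{P_s}(f,g)$. On the slice $s$, one has $fg=0$ if $s\le s_*$, and $(1-f)(1-g)=0$ if $s\ge s_*$. Hence
\begin{equation}\label{eq-Gamma}
\Gamma(s)=\begin{cases}F(s)G(s),&s\le s_*,\\(1-F(s))(1-G(s)),&s\ge s_*.\end{cases}
\end{equation}
If $s_*\ge s_+$, the left-hand side of (\ref{eq-decoupling}) vanishes and the right-hand side is nonnegative. If $s_*\le s_-$, the same is true after replacing $f,g$ by $f-1,g-1$.

There remains the case $s_-<s_*<s_+$. Write $\osc F=F(s_+)-F(s_-)$, and similarly for $G$. As $S$ and $S'$ have the same law,
\begin{align*}
\int fg\,dP_p-\E[F(S)G(S')]
&=\E\big[(F(S)-F(s_-))(G(S)-G(S'))\big]-\sum_sp(s)\Gamma(s)\\
&\le\osc F\,\osc G-C_0\frac mM\sum_{s\in\W}\Gamma(s).
\end{align*}
By Lemma \ref{res-threshold} below, this is nonpositive with $C_0=\max(5000,C_1)$.
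\endproof

\subsection{An estimate for thresholds}
The notation is that of the previous proof.

\begin{lemma}\label{res-threshold}
There is a universal constant $C_1$ such that, if (\ref{eq-large}) holds and $s_-<s_*<s_+$, then
$$
\osc F\,\osc G\le C_1\frac mM\sum_{s\in\W}\Gamma(s).
$$
\end{lemma}

\proof
The symbols $\lesssim$ and $\gtrsim$ hide positive universal constants. Let $\bin_n(x)=2^{-n}\binom nx$. We use the following standard bounds.
\begin{itemize}
\item[(B1)] $\bin_n(x)\le n^{-1/2}$ and $\bin_n(x)\lesssim n^{-1/2}e^{-(x-n/2)^2/n}$. Moreover, $\sum_{x\ge n/2+z}\bin_n(x)\le e^{-2z^2/n}$ for $z\ge0$.
\item[(B2)] $\bin_n(x)\gtrsim n^{-1/2}$ if $n\ge100$ and $|x-n/2|\le3\sqrt n$.
\item[(B3)] $|\log(\bin_n(x+1)/\bin_n(x))|\lesssim(|x-n/2|+1)/n$ if $|x-n/2|\le n/4$.
\end{itemize}

Exchanging $A$ and $A'$ if necessary, we assume that $b\le a$, so that $a\ge M/2$. Exchanging zeros and ones replaces $(k,l,s)$ by $(a-k+1,b-l+1,M-s)$ and leaves the statement unchanged. So we also assume that $l\ge(b+1)/2$. Put $u=\bin_a$ and $v=\bin_b$. Then
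\begin{equation}\label{eq-hyper}
P_s(L=y)=\frac{u(s-y)v(y)}{\bin_M(s)},
\end{equation}
and $\bin_M(s)$ is of order $M^{-1/2}$ on $\W$. Introduce
$$
d=l-b/2,\qquad w=s_*-s_-,\qquad\Pi=\sqrt M\,u(k)v(l),
$$
and the interval $I=\{l-w,\dots,l-w+2m-1\}$. Note that $d>0$, $1\le w<2m$ and $|k-a/2|\le d+m$. We write $v(I)=\sum_{y\in I}v(y)$.

\par\medskip\noindent
\textit{The oscillations.}\ When a one is added, $f$ changes exactly when $K=k-1$ and the new one falls in $A$. Since $(a-k+1)u(k-1)=ku(k)$, this gives the first of the formulas
$$
F(s+1)-F(s)=\frac{k\,u(k)\,v(s+1-k)}{(M-s)\bin_M(s)},\qquad
G(s+1)-G(s)=\frac{l\,v(l)\,u(s+1-l)}{(M-s)\bin_M(s)}.
$$
The second one is obtained in the same way. Sum over $s_-\le s<s_+$, and use $k\le M$, $l\le b$ and $u\lesssim M^{-1/2}$. One finds $\osc F\lesssim\sqrt M\,u(k)v(I)$ and $\osc G\lesssim mb\,v(l)/M$. It is thus enough to prove that
\begin{equation}\label{eq-goal}
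b\,\Pi\,v(I)\lesssim\sum_{s\in\W}\Gamma(s).
\end{equation}

\par\medskip\noindent
\textit{The central values of $L$.}\ Set
$$
h=d+\sqrt b,\quad r=\max\Big(1,\Big\lfloor\frac b{16h}\Big\rfloor\Big),\quad y_0=\lfloor b/2\rfloor,\quad\rho=\max(l-y_0,r).
$$
Then $r\gtrsim b/h$, $r-1\le\sqrt b/16$ and $l\ge y_0+1$. Distinguishing $d\ge\sqrt b$ from $d<\sqrt b$, one also sees that $\rho\gtrsim h$. We claim that
\begin{equation}\label{eq-central}
P_s(L\le y_0+1-r)\gtrsim1,\quad\forall s\in\W.
\end{equation}
Indeed, if $|y-b/2|\le2\sqrt b$, then $|s-y-a/2|\le3\sqrt a$, and $P_s(L=y)\gtrsim v(y)$ by (\ref{eq-hyper}) and (B2). The other values of $y$ have $v$-mass at most $1/16$, by Chebyshev's inequality. Finally, the values $y\le y_0+1-r$ have $v$-mass at least $1/2-(r-1)/\sqrt b\ge7/16$. This proves (\ref{eq-central}).

\par\medskip\noindent
\textit{The case $d>M/100$.}\ Here $w\le d/2$, so that $v(I)\le e^{-d^2/(2b)}\le e^{-M/10^4}$ by (B1). On the other hand, $F(s_*)=P_{s_*}(L\le l-1)\gtrsim1$ by (\ref{eq-central}). As $u(k-1)\ge u(k)/M$, we also have $G(s_*)\ge P_{s_*}(L=l)\ge\Pi/M$. So the single term $\Gamma(s_*)\gtrsim\Pi/M$ gives (\ref{eq-goal}).

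\par\medskip\noindent
\textit{The case $d\le M/100$.}\ Let us first show that, for a universal constant $C$,
\begin{equation}\label{eq-local}
P_s(L=y)\gtrsim\theta\,\Pi,\quad\forall s\in\W,\ l\le y\le l+2r-2,
\qquad\text{with }\theta=e^{-Cd/\sqrt M}.
\end{equation}
We have $v(y)\gtrsim v(l)$. This is trivial if $r=1$. If $r\ge2$, then $y-b/2\le h\le b/32$, and (B3) gives $|\log(v(y)/v(l))|\lesssim rh/b\le1$. Next, $x=s-y$ satisfies $|x-k|\le2m+1+\sqrt b/8\le\sqrt M$. All the points between $x$ and $k$ lie within $d+2\sqrt M\le a/4$ of $a/2$. Hence (B3) gives $|\log(u(x)/u(k))|\lesssim1+d/\sqrt M$. Now (\ref{eq-local}) follows from (\ref{eq-hyper}).

We use (\ref{eq-central}) and (\ref{eq-local}) on both sides of $s_*$.
\begin{itemize}
\item Let $s=s_*-i$ with $0\le i\le\min(w,\rho-1)$. Then $l-1-i\ge y_0+1-r$, so that $F(s)=P_s(L\le l-1-i)\gtrsim1$. Also $G(s)=P_s(L\ge l)\gtrsim r\theta\Pi$.
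\item Let $s=s_*+i$ with $0\le i\le\min(2m-w,r-1)$. Then $1-F(s)=P_s(L\ge l+i)\gtrsim r\theta\Pi$, and $1-G(s)=P_s(L\le l-1)\gtrsim1$.
\end{itemize}
In both cases $\Gamma(s)\gtrsim r\theta\Pi$ by (\ref{eq-Gamma}). Since $\max(w,2m-w)\ge m$, $\rho\ge r$ and $\rho\gtrsim h$, we obtain
$$
\sum_{s\in\W}\Gamma(s)\gtrsim r\theta\Pi\,[\min(w,h)+\min(m,r)].
$$
As $b\lesssim rh$, inequality (\ref{eq-goal}) is reduced to
\begin{equation}\label{eq-last}
h\,v(I)\lesssim\theta\,[\min(w,h)+\min(m,r)].
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $d\le\sqrt b$, then $\theta\gtrsim1$, $h\le2\sqrt b$ and $r\gtrsim\sqrt b$. By (B1), $h\,v(I)\lesssim\min(\sqrt b,m)\lesssim\min(m,r)$.
\item If $\sqrt b<d\le2w$, then $d\le4m$ and $\theta\gtrsim1$. As $h\le4w$, we get $h\,v(I)\le h\lesssim\min(w,h)$.
\item If $d>\max(\sqrt b,2w)$, put $t=d/\sqrt b$. Since $I\subset[b/2+d/2,\infty)$, (B1) gives $h\,v(I)\lesssim te^{-t^2/4}\min(\sqrt b,m)$. On the other hand, $\theta\min(m,r)\gtrsim t^{-1}e^{-Ct}\min(\sqrt b,m)$. The function $t^2e^{Ct-t^2/4}$ is bounded on $[1,\infty)$.
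\end{itemize}
In each case (\ref{eq-last}) holds, and the lemma is proved.
\endproof

\subsection{Product of $n$ blocks}
For a function $f$ on $\prod_{j\le n}\{0,1\}^{M_j}$, put $\bar f(s_1,\dots,s_n)=\int f\,d(P_{s_1}\otimes\cdots\otimes P_{s_n})$. It is increasing if $f$ is.

\begin{cor}[Tensorization]\label{res-tensor}
Suppose that each $(M_j,m_j,p_j)$ satisfies the assumptions of Theorem \ref{res-decoupling}. Let $(S_j,S'_j)$, $j\le n$, be independent pairs, with $S_j$ and $S_j'$ both of law $p_j$. If $f$ and $g$ are increasing and depend on disjoint sets of coordinates, then
$$
\int fg\,d(P_{p_1}\otimes\cdots\otimes P_{p_n})\le\E[\bar f(S_1,\dots,S_n)\,\bar g(S'_1,\dots,S'_n)].
$$
\end{cor}

\proof
Split the $j$th block into $A_j$ and $A_j'$, containing the coordinates used by $f$ and by $g$ respectively. Given $(S_j,S_j')$, draw $Y$ and $Y'$ independently with laws $P_{S_j}$ and $P_{S'_j}$. Let $Q_j$ be the law of $(Y_{A_j},Y'_{A'_j})$.

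When all the other blocks are frozen, $f$ and $g$ are increasing functions of $A_j$ and $A_j'$. By Theorem \ref{res-decoupling}, replacing the factor $P_{p_j}$ by $Q_j$ does not decrease the integral of $fg$. After $n$ replacements one reaches $\int fg\,d(Q_1\otimes\cdots\otimes Q_n)$, which is the right-hand side.
\endproof

\section{A series criterion}

\subsection{Statement of the criterion}

\begin{thm}\label{res-main}
Let $(B_j)_{j\ge1}$ be disjoint blocks with sizes $M_j$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\sum_j1/M_j<\infty$.
\item[(b)] There exist an NA measure $\mu$ on $\X$, a tail event $E$ with $\mu(E)=1/2$, and events $E_j\in\sigma(X_{B_j})$, such that $\mu(E\triangle E_j)\to0$.
\item[(c)] There exist an NA measure $\mu$ on $\X$, an event $E$, and events $E_j\in\sigma(X_{B_j})$, such that $\liminf_j|\Cov(\1_E,\1_{E_j})|>0$.
\end{enumerate}
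In particular, negative association does not imply tail triviality.
\end{thm}

The proof is given in Section \ref{sec-proof}, after the construction.

\subsection{Writing a bit in the last digits}\label{sec-construction}
Let $\lambda_0=\max(24,3C_0)$.

\begin{prop}\label{res-construction}
Consider finitely or countably many disjoint blocks $B_j$ with even sizes $M_j$, and numbers $\lambda_j\ge\lambda_0$ such that
\begin{equation}\label{eq-budget}
\sum_j\lambda_j^4/M_j\le1/100.
\end{equation}
There exist an NA family of Bernoulli variables $(X_i;i\in\bigcup_jB_j)$ and a fair bit $\sigma$ such that $S_j=\sum_{i\in B_j}X_i$ satisfies
\begin{equation}\label{eq-error}
\P(S_j-M_j/2\not\equiv\sigma\bmod2)\le2/\lambda_j,\quad\forall j.
\end{equation}
\end{prop}

\proof
\textit{The construction.}\ Put
$$
\tau=100,\qquad D_j=M_j/\lambda_j^4,\qquad m_j=\lfloor\sqrt{M_j}/\lambda_j\rfloor=\lfloor\lambda_j\sqrt{D_j}\rfloor.
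$$
By (\ref{eq-budget}), $\tau\sum_j1/D_j\le1$. The Cauchy-Schwarz inequality then gives $\tau(\sum_jx_j)^2\le\sum_jD_jx_j^2$ for all finitely supported $(x_j)$. Hence there is a centered Gaussian family $Z=(Z_j)$ with covariance
$$
\Sigma_{jk}=D_j\1_{j=k}-\tau.
$$
Let $\xi_j$ be centered Gaussian variables with variances $D_j$, and let $\sigma$ be a fair bit. We take $Z$, $\sigma$ and all the $\xi_j$ independent.

Let $\W_j$ be the window associated with $M_j$ and $m_j$. For $x\in\R$ and $c\in\{0,1\}$, let $\psi_j(x,c)$ be the point of $\W_j$ nearest to $M_j/2+2\lfloor x\rfloor+c$. It is increasing in $x$, and
\begin{equation}\label{eq-sandwich}
\psi_j(x,0)\le\psi_j(x,1)\le\psi_j(x+1,0).
\end{equation}
Define $S_j=\psi_j(Z_j+\xi_j,\sigma)$, except that with probability $1/\lambda_j$ this value is \emph{reset} to a uniform point of $\W_j$. The resets are independent of each other and of everything else. Given all these variables, the blocks $X_{B_j}$ are drawn independently with laws $P_{S_j}$.

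\par\medskip\noindent
\textit{Proof of (\ref{eq-error}).}\ The parity is correct if there is no reset and $|Z_j+\xi_j|\le m_j/2-1$. As $D_j\ge100$, we have $m_j/2-1\ge\lambda_j\sqrt{D_j}/3$. The variance of $Z_j+\xi_j$ is at most $2D_j$. By Chebyshev's inequality, the error probability is at most $1/\lambda_j+18/\lambda_j^2\le2/\lambda_j$.

\par\medskip\noindent
\textit{Negative association.}\ Let $f,g$ be increasing functions of disjoint finite sets of coordinates. Only finitely many blocks are involved, and we restrict $j$ to them. Define $S_j'=\psi_j(Z_j-\xi_j,\sigma)$, with new independent resets of the same kind.

Given $(Z,\sigma)$, the pairs $(S_j,S_j')$ are independent. Since $\xi_j$ is symmetric, $S_j$ and $S'_j$ have the same conditional law $p_j$. Thanks to the resets, for all $s\in\W_j$,
$$
p_j(s)\ge\frac1{3\lambda_jm_j}\ge\frac{\lambda_j}3\,\frac{m_j}{M_j}\ge C_0\frac{m_j}{M_j}.
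$$
The conditional law of the blocks is $\bigotimes_jP_{p_j}$. Applying Corollary \ref{res-tensor} conditionally and integrating, we obtain
\begin{equation}\label{eq-decoupled}
\Cov(f(X),g(X))\le\Cov(\bar f(S),\bar g(S')).
\end{equation}
We have used that $\E f(X)=\E\bar f(S)$ and $\E g(X)=\E\bar g(S')$.

Each of the vectors $Z+\xi$ and $Z-\xi$ has covariance $2\Sigma_{jk}+\tau$. Their cross-covariance is $-\tau$ for all $j,k$, \emph{including $j=k$}. Consequently, $(Z+\xi,Z-\xi)$ has the law of
$$
\big((R_j+T)_j,\ (R'_j-T)_j\big),
$$
where $R,R',T$ are independent and centered Gaussian, $R$ and $R'$ have covariance $2\Sigma$, and the real variable $T$ has variance $\tau$. We realize $(S,S')$ in this way, with $\sigma$ independent of $(R,R',T)$.

Given $(T,\sigma)$, the vectors $S$ and $S'$ are now independent. Write
$$
\E[\bar f(S)\mid T,\sigma]=\Phi(T,\sigma),\qquad\E[\bar g(S')\mid T,\sigma]=\Psi(-T,\sigma),
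$$
where $\Phi(t,c)$ and $\Psi(t,c)$ are obtained by integrating out $R$, $R'$ and the resets. As $\bar f$ and $\bar g$ are increasing, $\Phi$ and $\Psi$ are increasing in $t$ and inherit (\ref{eq-sandwich}). The right-hand side of (\ref{eq-decoupled}) equals $\Cov(\Phi(T,\sigma),\Psi(-T,\sigma))$, which is nonpositive by Lemma \ref{res-gauss} below.
\endproof

The next lemma says that opposite Gaussian shifts beat a common bit.

\begin{lemma}\label{res-gauss}
Let $T$ be centered Gaussian with variance $100$, and let $\sigma$ be an independent fair bit. Let $\Phi,\Psi:\R\times\{0,1\}\to\R$ be bounded and increasing in the first variable. Suppose that $\Phi(t,0)\le\Phi(t,1)\le\Phi(t+1,0)$ for all $t$, and likewise for $\Psi$. Then
$$
\Cov(\Phi(T,\sigma),\Psi(-T,\sigma))\le0.
$$
\end{lemma}

\proof
By integration over level sets, it is enough to consider the indicator functions of
$$
U=\{T>x_\sigma\},\qquad V=\{T<y_\sigma\},
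$$
where $x_1\le x_0\le x_1+1$ and $y_0\le y_1\le y_0+1$ in $[-\infty,\infty]$. Their covariance is
$$
\P(U\cap V)\P(U^c\cap V^c)-\P(U\setminus V)\P(V\setminus U).
$$
The first product vanishes unless $x_1<y_1$ and $y_0<x_0$. In this case the intervals $[x_1,x_0]$ and $[y_0,y_1]$ are finite and meet, so that they lie in some interval $J=[z,z+2]$. Up to null sets,
$$
U\cap V\subset\{T\in J,\sigma=1\},\qquad U^c\cap V^c\subset\{T\in J,\sigma=0\}.
$$
Moreover, $U\setminus V\supset\{T>z+2\}$ and $V\setminus U\supset\{T<z\}$. So it suffices to check that
$$
\P(T\in J)^2\le4\,\P(T<z)\,\P(T>z+2).
$$
By symmetry we assume that $z\ge-1$, whence $4\P(T<z)\ge1$. Let $\gamma$ be the density of $T$ and $z_+=\max(z,0)$. Then
$$
\P(T\in J)^2\le4\gamma(z_+)^2=\frac{e^{-z_+^2/100}}{50\pi}
\le\frac{e^{-1.44}\,e^{-z_+^2/100}}{\sqrt{2\pi}}\le10\,\gamma(z_++12)\le\P(T>z+2),
$$
where we have used $(z_++12)^2\le2z_+^2+288$.
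\endproof

\subsection{Proof of Theorem \ref{res-main}}\label{sec-proof}

\par\noindent$[(b)\Rightarrow(c)].$\quad The covariances tend to $1/4$.

\par\medskip\noindent$[(c)\Rightarrow(a)].$\quad This follows from Corollary \ref{res-necessary}.

\par\medskip\noindent$[(a)\Rightarrow(b)].$\quad
Discard the blocks of size one, which are finitely many, and remove one coordinate from each remaining block of odd size. The series still converges. Choose $\lambda_j\to\infty$ so slowly that $\sum_j\lambda_j^4/M_j<\infty$. After discarding finitely many further blocks, Proposition \ref{res-construction} applies. Fill all unused coordinates with independent fair bits. The resulting sequence is NA.

For the retained blocks, let $E_j=\{S_j-M_j/2\text{ is odd}\}$, and choose the other $E_j$ arbitrarily. Take a subsequence along which $\sum1/\lambda_j<\infty$, and let $E$ be the upper limit of the $E_j$ along it. This is a tail event. By (\ref{eq-error}) and the Borel-Cantelli lemma, $E=\{\sigma=1\}$ almost surely. Hence $\mu(E)=1/2$ and $\mu(E\triangle E_j)\le2/\lambda_j\to0$.
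\qed

\par\medskip\noindent
\textbf{Some comments.}\ Gaussian sequences with a rank-one pattern of negative covariances already appear in \cite[Section 3]{ABZ}, where their thresholds are shown to be tail trivial. In our construction the Gaussian variables are independent of $\sigma$. Their role is to supply the negative correlation. The tail information is carried by the rounding.

\section{Some applications: optimality of the covariance and entropy bounds}

\subsection{Slowly diverging covariances}

\begin{cor}\label{res-cov}
Let $\omega:\N\to[1,\infty)$ be increasing and unbounded. There is an NA Bernoulli sequence with a nontrivial tail $\sigma$-field such that
$$
\sum_{i'\le n}|\Cov(X_i,X_{i'})|\le\omega(n),\quad\forall i,n\ge1.
$$
\end{cor}

\proof
Take $\lambda_j=\lambda_0+j$. Partition $\N$ into consecutive blocks whose even sizes are so large that (\ref{eq-budget}) holds and $\omega(M_1+\cdots+M_j)\ge j+1$ for all $j$. Then $M_j\ge2000$, and $\{1,\dots,n\}$ meets at most $\omega(n)$ blocks. The sequence of Proposition \ref{res-construction} has a nontrivial tail, as in Section \ref{sec-proof}.

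Fix $i\in B_j$. The block $B_j$ is exchangeable with nonpositive correlations, and $\operatorname{Var}S_j\ge0$. Hence $\sum_{i'\in B_j}|\Cov(X_i,X_{i'})|\le2\operatorname{Var}X_i\le1/2$. For $k\ne j$, conditioning on the block sums gives
$$
\sum_{i'\in B_k}|\Cov(X_i,X_{i'})|=|\Cov(S_j,S_k)|/M_j.
$$
The pair $(Z_j+\xi_j,Z_k+\xi_k)$ has the law of $(R+T,R'-T)$, where $R,R',T$ are independent and centered Gaussian with variances $2D_j-2\tau$, $2D_k-2\tau$ and $\tau$. Given $(T,\sigma)$, the sums $S_j$ and $S_k$ are then independent. Since $|\psi_j(x+t,c)-\psi_j(x,0)|\le2|t|+3$, each of their conditional means is within $2|T|+3$ of a constant. Therefore
$$
|\Cov(S_j,S_k)|\le\E(2|T|+3)^2\le818.
$$
The sum in the statement is thus at most $1/2+818\,\omega(n)/2000\le\omega(n)$.
\endproof

\subsection{Optimality of the norm-entropy inequality}
If $\mu$ is NA and $H(\nu\mid\mu)\le h$, the left-hand side of (\ref{eq-NEI}) is at most $\min(5h,\sum_j1/M_j)$. This bound has the right order.

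\begin{cor}\label{res-optimal}
There is a universal constant $c>0$ such that, for every finite family of disjoint blocks and every $h\ge1$, one can find an NA measure $\mu$ and a measure $\nu$ with $H(\nu\mid\mu)\le h$ and
$$
\sum_j\frac{\Delta_j(\nu,\mu)^2}{M_j}\ge c\min\Big(h,\sum_j\frac1{M_j}\Big).
$$
\end{cor}

\proof
Give the block $B_j$ the weight $1/M_j$, and let $\kappa=1/(200\lambda_0^4)$. Each block of weight at least $\kappa/2$ forms a group by itself. Gather the other blocks into groups of total weight in $[\kappa/2,\kappa]$, with at most one lighter group left over.

Each group receives a fair bit, and different groups are treated independently. In a group of the first kind, this bit is one coordinate of the block. In any other group, remove a coordinate from each block of odd size and apply Proposition \ref{res-construction} with $\lambda_j=\lambda_0$. All remaining coordinates are independent fair bits. This defines an NA measure $\mu$.

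Select the $\lfloor h\rfloor$ heaviest groups, or all the groups if there are fewer. Let $\nu$ be the law of $X$ given that their bits equal 1. Then $d\nu/d\mu\le2^{\lfloor h\rfloor}$, so that $H(\nu\mid\mu)\le h$. By (\ref{eq-error}), each selected block satisfies
$$
\Delta_j(\nu,\mu)\ge(1-4/\lambda_0)-(1/2+2/\lambda_0)\ge1/4.
$$
The selected weight is at least $\min(\kappa h/4,\sum_j1/M_j)$. One can take $c=\kappa/64$.
\endproof

\section{Negatively associated measures and their tails. Generic results}\label{sec-generic}

The set $\mathcal N$ of all NA measures on $\X$ is weakly closed, since (\ref{eq-NA}) only involves continuous functions. It is thus a compact metrizable space.

\subsection{The tail may determine the whole sequence}

\begin{thm}\label{res-generic}
There is a dense $G_\delta$ subset of $\mathcal N$ whose elements $\mu$ are nonatomic and have the following property: every Borel subset of $\X$ coincides with a tail event, up to a $\mu$-null set.
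\end{thm}

The idea of writing earlier coordinates again and again in later ones recalls the bilaterally deterministic processes of D.~Ornstein and B.~Weiss \cite{OW}. Here the difficulty is to preserve (\ref{eq-NA}). This is done by the following extension result, proved in Section \ref{sec-extension}.

\begin{prop}\label{res-extension}
Let $\pi$ be an NA measure on $\{0,1\}^n$ and let $\delta>0$. There exist $M\ge1$, an NA vector $(\tilde X,Y)$ with values in $\{0,1\}^n\times\{0,1\}^M$, and a map $\chi$, such that the law of $\tilde X$ is within $\delta$ of $\pi$ on every event and $\P(\chi(Y)=\tilde X)>1-\delta$.
\end{prop}

\proof[Proof of Theorem \ref{res-generic}]
For $n,k\ge1$, let $O_{n,k}$ be the set of all $\mu\in\mathcal N$ for which some function $\chi$ of finitely many coordinates, all with indices larger than $n$, satisfies
$$
\mu\big(\chi=(X_1,\dots,X_n)\big)>1-1/k.
$$
This set is open. It is also dense: given $\mu\in\mathcal N$, apply Proposition \ref{res-extension} to its first $n'\ge n$ coordinates, with $n'$ large and $\delta<1/k$ small, and append independent fair bits.

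Let $O'_k$ be the set of all $\mu\in\mathcal N$ such that, for some $n$, every cylinder of length $n$ has mass less than $1/k$. It is open too, and appending independent fair bits shows that it is dense.

By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Let $\mu$ belong to it. Then $\mu$ is nonatomic. For every $n$, the vector $(X_1,\dots,X_n)$ is almost surely equal to a function of $(X_i)_{i>n}$. Hence any Borel set $E$ is almost surely equal to some $E^{(n)}\in\sigma(X_i;i>n)$. It is then almost surely equal to the tail event $\limsup_nE^{(n)}$.
\endproof

\subsection{Making negative association strict}
Let $V=(V_1,\dots,V_N)$ be an NA vector. Each coordinate takes its values in a set which is either $\{0,1\}$ or $[0,1]$. Fix $0<\varepsilon<1$.

Define $R$ by replacing each $V_i$, independently and with probability $\varepsilon$, by a fair bit. Independently, let $\zeta$ equal each basis vector $e_i$ with probability $\varepsilon/N$, and $0$ with probability $1-\varepsilon$. Put $\tilde V=R\vee\zeta$, the coordinatewise maximum. For an increasing function $f$, write $\osc f=f(1,\dots,1)-f(0,\dots,0)$.

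\begin{lemma}\label{res-strict}
For all disjoint sets $A,A'$ and all increasing measurable $f,g$,
$$
\Cov(f(\tilde V_A),g(\tilde V_{A'}))\le-\kappa\,\osc f\,\osc g,\qquad\text{with }\kappa=(\varepsilon/2)^N\varepsilon^2N^{-4}.
$$
\end{lemma}

\proof
Given $V$, the coordinates of $R$ are independent, and the law of $R_i$ is stochastically increasing in $V_i$. Hence $R$ is NA. The conditional means of $f(\tilde V_A)$ and $g(\tilde V_{A'})$ given $R$ are increasing functions of $R_A$ and $R_{A'}$, so that their covariance is nonpositive.

Given $R=z$, the nonnegative variables $f(z\vee\zeta)-f(z)$ and $g(z\vee\zeta)-g(z)$ have product zero. The conditional covariance is therefore
$$
-\Big(\frac\varepsilon N\Big)^2\sum_{i\in A}[f(z\vee e_i)-f(z)]\sum_{i\in A'}[g(z\vee e_i)-g(z)]\le0.
$$
Following increasing paths from $0$ to $1$ in $\{0,1\}^A$ and in $\{0,1\}^{A'}$, one finds $z\in\{0,1\}^N$ at which the two sums are at least $\osc f/N$ and $\osc g/N$. Since $\P(R=z)\ge(\varepsilon/2)^N$, the result follows.
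\endproof

\subsection{Proof of Proposition \ref{res-extension}}\label{sec-extension}
Let $X$ have law $\pi$, and let $U,U'$ be uniform on $[0,1]$, the three being independent. Apply Lemma \ref{res-strict} to $V=(X,U,U')$, and write $\tilde V=(\tilde X,\tilde U,\tilde U')$. We have $\P(\tilde V\ne V)\le(n+3)\varepsilon$, and we fix $\varepsilon$ so that this is less than $\delta/2$. This fixes $\kappa$.

Let $b=2^n$ and let $\iota:\{0,1\}^n\to\{0,\dots,b-1\}$ be a bijection. Choose an integer $q$ with $1/q<\delta/2$ and $2(b+1)/q\le\kappa$, and put $m=qb/2$. Define
$$
L_0=b\lfloor q\tilde U\rfloor,\qquad L=L_0+\iota(\tilde X)\1_{\{0<\tilde U<1\}},
$$
except that, independently and with probability $1/q$, $L$ is reset to a uniform point of $\{0,\dots,2m\}$. Define $L_0'$ and $L'$ in the same way from $\tilde U'$, with an independent reset.

By symmetry, $L$ and $L'$ have the same conditional law given $\tilde X$. It gives mass at least $1/(q(2m+1))$ to each point of $\{0,\dots,2m\}$. Take $M$ even and so large that this number is at least $C_0m/M$. Given all the preceding variables, draw $Y$ with law $P_{M/2-m+L}$.

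The vector $Y$ determines $L$. Moreover, $L\equiv\iota(\tilde X)$ modulo $b$, outside an event of probability less than $\delta$. This provides $\chi$. It remains to prove that $(\tilde X,Y)$ is NA.

Let $f,g$ be increasing functions of disjoint sets of coordinates of $(\tilde X,Y)$. For $0\le t\le2m$, put $\bar f(x,t)=\int f(x,\cdot)\,dP_{M/2-m+t}$, and define $\bar g$ likewise. These functions are increasing and depend on disjoint sets of coordinates of $x$. Theorem \ref{res-decoupling}, applied conditionally on $\tilde X$, gives
\begin{equation}\label{eq-ext}
\Cov(f,g)\le\Cov\big(\bar f(\tilde X,L),\bar g(\tilde X,L')\big).
\end{equation}
If $\bar f$ or $\bar g$ is constant, we are done. Otherwise, normalize both to have minimum 0 and maximum 1. By Lemma \ref{res-strict},
$$
\Cov\big(\bar f(\tilde X,L_0),\bar g(\tilde X,L_0')\big)\le-\kappa.
$$
On the event $\{0<\tilde U<1\}$ we have $\tilde U=U$. Hence, for all $x$ and $t$, the event $\{\tilde X=x,\ 0<\tilde U<1,\ \lfloor q\tilde U\rfloor=t\}$ has probability at most $1/q$. It follows that
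$$
\E|\bar f(\tilde X,L)-\bar f(\tilde X,L_0)|\le\frac1q+\frac1q\sum_x\sum_{t=0}^{q-1}[\bar f(x,bt+b)-\bar f(x,bt)]\le\frac{b+1}q.
$$
The same bound holds for $\bar g$. For variables with values in $[0,1]$, the covariance changes by at most the sum of the $L^1$ changes of its two arguments. The right-hand side of (\ref{eq-ext}) is therefore at most $-\kappa+2(b+1)/q\le0$.
\qed

\end{document}
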